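\documentclass{amsart}
\usepackage{amssymb, mathtools, booktabs, enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gs}{\succeq_s}
\newcommand{\ls}{\preceq_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title[Schur positivity of spiders]
{Schur positivity of spiders with any number of legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang and Wang classified the Schur-positive spiders with three legs.
We treat spiders with any number $d$ of legs. Let $A$ and $B$ be the total
lengths of the even legs and of the odd legs. A Schur-positive spider has at
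most one odd leg, or has two odd legs and satisfies $A\le 5B+2^{d-1}+2d-8$.
We prove the converse for $d=4$ and $d=5$, with at most finitely many
exceptions, and show that it has infinitely many exceptions for each $d\ge6$.
For every $d$, a negative Schur coefficient can occur only at a shape with
boundedly many cells below the second row, and an explicit power series
decides Schur positivity for almost all leg lengths. The proofs use averaging
in the group algebra of the symmetric group.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Stanley~\cite{Sta95} attached to each finite simple graph $G$ its
\emph{chromatic symmetric function}
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
in which $\kappa$ runs through the proper colorings $V(G)\to\mathbb Z_{\ge1}$.
We write $F\gs H$ when $F-H$ has no negative Schur coefficient, and call $G$
\emph{Schur positive} when $X_G\gs0$. Unit interval graphs have the stronger
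property of $e$-positivity, by Hikita's theorem~\cite{Hik}. For trees, neither
property has been characterized.

The \emph{spider} $S(a)=S(a_1,\dots,a_d)$ consists of $d\ge3$ paths, its
\emph{legs}, which have $a_1,\dots,a_d\ge1$ edges and share one endpoint, the
\emph{center}. It has $N=|a|+1$ vertices, where $|a|=\sum_i a_i$. Throughout,
$\omega$ is the number of odd legs, $A$ is the total length of the even legs,
and $B$ is the total length of the odd legs.

Dahlberg, She and van Willigenburg~\cite{DSW} conjectured that for every $n$
some Schur-positive tree of order $n$ has a vertex of degree
$\lfloor n/2\rfloor$. Rambeloson and Shareshian~\cite{RS} refuted this at
$n=20$. Tom~\cite{Tom} proved that no four-legged spider is $e$-positive, so
that route to Schur positivity is closed for $d=4$. D.\,G.\,L.~Wang and
M.\,M.\,Y.~Wang~\cite{WW20} showed that a Schur-positive spider has
$\omega\le2$.

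The case $d=3$ is settled. After work on special families~\cite{WW23,TW,WW26a},
D.\,G.\,L.~Wang and W.\,Z.\,Y.~Wang~\cite{WW26b} proved that a three-legged
spider is Schur positive exactly when $\omega\le1$, or $\omega=2$ and
$A\le5B+2$. They also proved that it has at most one negative Schur
coefficient. We are not aware of a classification for any $d\ge4$.

The $d$-legged form of their criterion turns out to be
\begin{equation}\label{eq:L}
\omega\le1,\qquad\text{or}\qquad
\omega=2\ \text{ and }\ A\le 5B+2^{d-1}+2d-8.
\end{equation}
Our first theorem determines the values of $d$ for which it classifies all
large spiders.

\begin{theorem}[Classification]\label{thm:main}
Let $d\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every Schur-positive spider with $d$ legs satisfies \eqref{eq:L}.
\item There are $N_0$ and $\eta>0$, depending only on $d$, with the following
property. Let $G$ be a $d$-legged spider on $N\ge N_0$ vertices in which all
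but at most five legs are even and of length at most $\eta N$. Then $G$ is
Schur positive if and only if it satisfies \eqref{eq:L}.
\item The number five is best possible. If $d\ge6$ and $n$ is large, then the
$d$-legged spider $S(10n,10n,10n,10n,8n+1,1,2,\dots,2)$ satisfies
\eqref{eq:L} and is not Schur positive.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
In each of the following families, \eqref{eq:L} is equivalent to Schur
positivity with at most finitely many exceptions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item all spiders with four or five legs;
\item the spiders $S(a_1,\dots,a_d)$ with $a_4,\dots,a_d$ fixed and
$a_1,a_2,a_3$ arbitrary.
\end{enumerate}
In particular, for every $d\ge3$ there are infinitely many Schur-positive trees
of maximum degree $d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(i) we may assume $\omega\le2$. Every large member of
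either family then meets the hypothesis of Theorem~\ref{thm:main}(ii). For the
last claim, take $S(n,2,\dots,2)$ with $n$ large.
\end{proof}

The main step is to locate the negative coefficients, with no assumption on the
legs. For a partition $\nu$, put $\tail(\nu)=\nu_3+\nu_4+\dotsb$.

\begin{theorem}\label{thm:tail}
For every $d$ there is a constant $K(d)$ such that $[s_\nu]X_G\ge0$ for every
$d$-legged spider $G$ and every partition $\nu$ with $\tail(\nu)>K(d)$.
\end{theorem}

Together with Section~\ref{sec:low}, this bounds the number of negative
coefficients in terms of $d$ alone, and reduces the classification for each $d$
to finitely many polynomial inequalities in the leg lengths. Their leading
terms are explicit. Put
\[
\chi_m=t^m+t^{m-2}+\dots+t^{-m},\qquad \chi=\chi_1,\qquad
T_j=t^{j-1}+t^{1-j}.
\]
Let $(u_i,v_i)$ be $(\cosh a_iz,\ \sinh a_iz)$ if leg $i$ is even, and
$(\sinh a_iz,\ \cosh a_iz)$ if it is odd. Write
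$\prod_i(u_i+v_iw)=\sum_j\pi_jw^j$, and define numbers $F_{k,m}(a)$ by
\begin{equation}\label{eq:F}
F(a)=\exp(|a|z\chi/2)\sum_{j=0}^d\pi_jT_j
=\sum_{k,m\ge0}F_{k,m}(a)\,z^k\chi_m .
\end{equation}

\begin{theorem}\label{thm:generic}
Fix $d\ge3$. For all but $o(n^d)$ of the tuples $a\in\{1,\dots,n\}^d$, the
spider $S(a)$ is Schur positive if and only if $F_{k,m}(a)\ge0$ for all $k$
and~$m$.
\end{theorem}

We do not estimate $N_0$, $\eta$ or $K(d)$. In particular, we have not been
able to show that the exceptional set in Corollary~\ref{cor:main}(i) is empty,
as it is for three legs by~\cite{WW26b}. We know of no member of it.

Section~\ref{sec:prelim} gathers background. Section~\ref{sec:clique} expands a
spider into clique-spiders and shows that these become nearly Schur positive
when multiplied by a high power of $e_1e_2e_3$. Section~\ref{sec:legs} extracts
that multiplier from the legs and proves Theorem~\ref{thm:tail}.
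Section~\ref{sec:low} computes the coefficients of bounded tail.
Section~\ref{sec:five} analyzes \eqref{eq:F} for five legs and proves
Theorems~\ref{thm:main} and~\ref{thm:generic}.

\section{Preliminaries}\label{sec:prelim}

Symmetric functions have real coefficients, and our notation
follows~\cite{Mac}. For a composition $I=i_1\dotsm i_l$, let $|I|$ be its sum,
and put $e_I=\prod_je_{i_j}$ and $w_I=\prod_j(i_j-1)$. The number of standard
tableaux of shape $\mu$ is $f^\mu$. By the Littlewood--Richardson rule, an
inequality $F\gs H$ may be multiplied by any Schur-positive function. We use two
standard facts about the dominance order:
\begin{equation}\label{eq:dom}
\lambda\unlhd\mu\implies e_\lambda\gs e_\mu,
\qquad\text{and}\qquad
[s_\lambda]e_\mu>0\iff\lambda\unlhd\mu'.
\end{equation}

Let $X_n$ be the chromatic symmetric function of the path on $n$ vertices, with
$X_0=1$.

\begin{proposition}[{Stanley \cite[Prop.~5.3]{Sta95}}]\label{prop:path}
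Let $E(z)=\sum_{i\ge0}e_iz^i$ and
$D(z)=E(z)-zE'(z)=1-\sum_{i\ge2}(i-1)e_iz^i$. Then
$\sum_{n\ge0}X_nz^n=E(z)/D(z)$.
\end{proposition}

Write $1/D(z)=\sum_nW_nz^n$, with $W_n=0$ for $n<0$. Then $W_n=\sum_Iw_Ie_I$,
summed over the compositions of $n$ with all parts at least $2$. We have
\begin{equation}\label{eq:W}
W_mW_n\ls W_{m+n},\qquad\text{and}\qquad e_n\ls2^{2-n}W_n\quad(n\ge2).
\end{equation}
The first inequality comes from concatenation. The second holds because
$e_I\gs e_n$ and $\sum_Iw_I=[z^n](1-z)^2/(1-2z)=2^{n-2}$.

We also work in group algebras, following Pawlowski~\cite{Paw}, who used
positive semidefinite operators there to prove Schur positivity of chromatic
symmetric functions. For a finite set $\Gamma$, let $\ch$ be the linear map on
$\mathbb R[\mathfrak S_\Gamma]$ that sends a permutation of cycle type
$\lambda$ to $p_\lambda$. The Frobenius formula says that
\[
[s_\nu]\ch(\alpha)=\tr_\nu(\alpha),
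\]
the trace of $\alpha$ in the irreducible real orthogonal representation indexed
by $\nu$. The map $\ch$ is multiplicative over disjoint unions of ground sets.

Call $\alpha$ \emph{positive} if it is symmetric and positive semidefinite in
each of these representations. Every homogeneous Schur-positive function is the
image of a positive element, namely a nonnegative combination of central
idempotents. For $R\subseteq\Gamma$, the antisymmetrizer
$P_R=\frac1{|R|!}\sum_{\pi\in\mathfrak S_R}\operatorname{sgn}(\pi)\pi$ is an
orthogonal projection. On the ground set $R$ it has $\ch(P_R)=e_{|R|}$.

\begin{lemma}\label{lem:central}
Let $\nu\vdash n=|\Gamma|$. The sum of $P_R$ over all $3$-subsets
$R\subseteq\Gamma$ acts in the representation $\nu$ as a scalar
$\vartheta(\nu)$. If $\tail(\nu)=0$, then each of these $P_R$ acts as zero. If
$\nu_1\le2n/3$, then $\vartheta(\nu)\ge n^2\tail(\nu)/324$.
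\end{lemma}

\begin{proof}
The sum is central, and $\tr_\nu(P_R)=f^{\nu/(1,1,1)}$, which vanishes when
$\nu_3=0$. A formula of Okounkov and Olshanski \cite[(0.9) and (0.14)]{OO}
gives
\[
\vartheta(\nu)=\binom n3\frac{f^{\nu/(1,1,1)}}{f^\nu}
=\frac16\sum_{i<j<l}(\nu_i+2)(\nu_j+1)\nu_l
\ge\frac1{18}\sum_{l\ge3}\nu_l\sum_{\substack{i<j\\ i,j\ne l}}\nu_i\nu_j .
\]
The inner sum is at least $\frac12(n-\nu_l)(n-\nu_l-\nu_1)$. For $l\ge3$ we
have $\nu_l\le n/3$ and $\nu_l\le(n-\nu_1)/2$. So the inner sum is at least
$\frac12\cdot\frac{2n}3\cdot\frac n6=n^2/18$.
\end{proof}

\section{Clique-spider positivity after multiplication}\label{sec:clique}

The goal of this section is Proposition~\ref{prop:multiplier}. We begin by
writing a spider in terms of the functions to which it applies. Let $e_r^{(c)}$
be $e_r$ with the variable $x_c$ omitted. For
$r=(r_1,\dots,r_d)\in\mathbb Z_{\ge1}^d$, put
\[
C_r=\sum_{c\ge1}x_c\prod_{i=1}^d\bigl(e_{r_i}^{(c)}+(r_i-1)e_{r_i}\bigr).
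\]
Up to a constant factor, this is the chromatic symmetric function of the
\emph{clique-spider} in which a center is joined by one edge to each of the
cliques $K_{r_1},\dots,K_{r_d}$. The next identity is the master recurrence of
\cite[Prop.~3.1]{WW26b}, solved in all legs at once.

\begin{proposition}\label{prop:expand}
We have $X_{S(a)}=\sum_rC_rZ_r$, where $Z_r=\prod_iW_{a_i-r_i}$.
\end{proposition}

\begin{proof}
Let $L_n^{(c)}$ enumerate the proper colorings of the $n$-vertex path whose
first vertex avoids the color $c$, with $L_0^{(c)}=1$. Then
$X_n=L_n^{(c)}+x_cL_{n-1}^{(c)}$ for $n\ge1$. By Proposition~\ref{prop:path},
\begin{equation}\label{eq:leg}
X_{S(a)}=\sum_cx_c\prod_iL^{(c)}_{a_i},\qquad
\sum_{n\ge0}L_n^{(c)}z^n=\frac{E(z)}{(1+x_cz)D(z)}.
\end{equation}
Since $E(z)/(1+x_cz)=\sum_je_j^{(c)}z^j$, subtracting $1=D(z)/D(z)$ gives
\[
L_n^{(c)}=\sum_{j\ge1}\bigl(e_j^{(c)}+(j-1)e_j\bigr)W_{n-j}\qquad(n\ge1).
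\]
Substitute this into the first formula of \eqref{eq:leg}.
\end{proof}

Fix a point $0$. For a set $R\not\ni0$ of size $j\ge1$, define
\[
\xi_R=(j-1)P_R+(j+1)P_{R\cup\{0\}}.
\]
This element is positive and has operator norm at most $2j$. The following
gluing property is a variant of Pawlowski's formula for wedge sums~\cite{Paw}.

\begin{lemma}\label{lem:glue}
Let $\Gamma=\{0\}\sqcup R_1\sqcup\dots\sqcup R_d$ with $|R_i|=r_i$, where $d$ is
arbitrary. Then $\ch(\xi_{R_1}\dotsm\xi_{R_d})=C_r$. In particular, this does
not depend on the order of the factors.
\end{lemma}

\begin{proof}
Give a permutation of $R\cup\{0\}$ the weight $x_c^{l}p_\lambda$ if its cycle
through $0$ has length $l+1$ and its other cycles have type $\lambda$. Take one
permutation of each $R_i\cup\{0\}$. In their product, the cycles through $0$
merge into a single cycle and the other cycles are unchanged. So $\ch$ of the
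product is obtained by multiplying the weights by each other and by $x_c$, and
summing over $c$. If $|R|=j$, then $P_R$ has weight $e_j$, and
$(j+1)P_{R\cup\{0\}}$ has weight $\sum_l(-x_c)^le_{j-l}=e_j^{(c)}$.
\end{proof}

We measure $C_r$ against two products of elementary functions. Put $U_0=e_1$,
and $U_j=e_2e_1^{j-1}$ for $j\ge1$. For $n\ge2$, let $\hat e_n$ be $e_2^{n/2}$
if $n$ is even and $e_3e_2^{(n-3)/2}$ if $n$ is odd. If exactly $j$ entries of
$r$ equal $1$, define
\[
V_r=U_j\prod_{r_i\ge2}e_{r_i},\qquad
\widehat V_r=U_j\prod_{r_i\ge2}\hat e_{r_i},\qquad
c_r=\prod_i2r_i .
\]
Then $V_r\ls\widehat V_r$, with equality when $\max r\le3$.

\begin{lemma}\label{lem:crude}
We have $C_r\gs-c_rV_r$.
\end{lemma}

\begin{proof}
If some entry of $r$ is $1$, assume that $r_1=1$ and put
$Q=P_{R_1\cup\{0\}}=\xi_{R_1}/2$. Otherwise put $Q=1$. Then
$Q'=Q\prod_{r_i\ge2}P_{R_i}$ is an orthogonal projection with $\ch(Q')=V_r$.
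The product $\alpha=\xi_{R_1}\dotsm\xi_{R_d}$ satisfies $\alpha=Q'\alpha$ and
has norm at most $c_r$. Hence $|\tr_\nu\alpha|\le c_r\tr_\nu Q'$ for every
$\nu$.
\end{proof}

Put $\gamma=e_1e_2e_3$. Multiplying by a power of $\gamma$ improves this bound,
much as a multiplier does in P\'olya's theorem on positive forms. The proof
averages over exchangeable copies, in the manner of de Finetti's theorem.

\begin{proposition}\label{prop:multiplier}
Fix $r\in\mathbb Z_{\ge1}^d$ and $\eps>0$. Put $\theta_r=2^{-d}$ if
$\max r\le3$, and $\theta_r=0$ otherwise. For all large $k$,
\[
\gamma^kC_r\gs(\theta_r-\eps)\gamma^k\widehat V_r .
\]
\end{proposition}

\begin{proof}
Keep the ordering and the element $Q$ of the previous proof. Let $\mathcal I$
be $\{2,\dots,d\}$ if $r_1=1$, and $\{1,\dots,d\}$ otherwise. Cut each $R_i$
with $i\in\mathcal I$ into \emph{blocks}: one singleton if $r_i=1$, and pairs
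and at most one triple otherwise. Enlarge $\Gamma$ by $k$ new blocks of each of
the sizes $1$, $2$ and $3$. Let $\Pi$ be the product of the antisymmetrizers of
all blocks. Then $\Pi$ commutes with $Q$, and with $\xi_R$ whenever $R$ is a
union of blocks. Moreover,
\[
\ch(\Pi Q)=\gamma^k\widehat V_r,\qquad
\ch\Bigl(\Pi Q\prod_{i\in\mathcal I}\xi_{R_i}\Bigr)=\gamma^kC_r/b,
\]
where $b=2$ if $r_1=1$ and $b=1$ otherwise.

Fix $\nu$. If $\Pi Q$ acts as zero, then $s_\nu$ has coefficient zero on both
sides of the claim. Otherwise restrict all operators to the image of $\Pi$, and
put $\varphi(\alpha)=\tr(Q\alpha)/\tr(Q)$. We have $\varphi(1)=1$ and
$|\varphi(\alpha)|\le\|\alpha\|$, and $\varphi$ is nonnegative on positive
semidefinite operators. It suffices to prove
\begin{equation}\label{eq:goal}
\varphi\Bigl(\prod_{i\in\mathcal I}\xi_{R_i}\Bigr)\ge\theta_r-o(1).
\end{equation}
All error terms here refer to $k\to\infty$ and are uniform in $\nu$.

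Let $H$ be the group of permutations of $\Gamma$ that send blocks to blocks and
fix the remaining points. For $i\in\mathcal I$, let $y_i$ be the average of
$\xi_{hR_i}$ over $h\in H$. It is positive semidefinite. So is $y_i-1$ when
$r_i\in\{2,3\}$, because $hR_i$ is then a block and $P_{hR_i}$ acts as the
identity.

Fix a word $i_1\dotsm i_n$ in $\mathcal I$. For independent uniform
$h_1,\dots,h_n\in H$, the sets $h_lR_{i_l}$ are pairwise disjoint with
probability $1-O(1/k)$. When they are, Lemma~\ref{lem:glue} shows that
$\varphi(\xi_{h_1R_{i_1}}\dotsm\xi_{h_nR_{i_n}})$ depends only on the multiset
$\{i_1,\dots,i_n\}$. This has two consequences. The left side of
\eqref{eq:goal} is $\varphi(\prod_{i\in\mathcal I}y_i)+O(1/k)$. Also,
reordering the letters of a fixed word in the $y_i$ changes its value under
$\varphi$ by $O(1/k)$.

We claim that
\begin{equation}\label{eq:psd}
\varphi(z_1\dotsm z_n)\ge-o(1)
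\end{equation}
whenever $n\le d$ and each $z_l$ is one of the positive semidefinite operators
$y_i$, $y_i-1$ just listed. Given $\delta\in(0,1)$, choose a real polynomial
$q$ with $|q(x)^2-x|\le\delta$ on $[0,\,2\max r]$. Replacing each $z_l$ by
$q(z_l)^2$ changes the left side of \eqref{eq:psd} by at most
$d(2\max r+1)^d\delta$. At a further cost of $O(1/k)$, we may reorder the
product into $\alpha^{\mathsf T}\alpha$, where $\alpha=q(z_1)\dotsm q(z_n)$.
Since $\varphi(\alpha^{\mathsf T}\alpha)\ge0$ and $\delta$ is arbitrary,
\eqref{eq:psd} follows. This proves \eqref{eq:goal} when $\max r\ge4$.

Now let $\max r\le3$. Write $y_i=1+(y_i-1)$ for each $r_i\ge2$, expand, and
apply \eqref{eq:psd}. We obtain
$\varphi(\prod_iy_i)\ge\varphi(y^n)-o(1)$, where $n<d$ counts the
$i\in\mathcal I$ with $r_i=1$, and $y$ is the average of $\xi_R$ over the
singleton blocks $R$. For such a block,
\[
\ch(Q\xi_R)=\tfrac12C_{(1,1)}=\tfrac12(e_2e_1+3e_3)\gs\tfrac12e_2e_1
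\]
on the ground set $\{0\}\cup R_1\cup R$, provided that $r_1=1$. Thus
$\varphi(y)\ge1/2$ whenever $n\ge1$. Jensen's inequality for the spectral
distribution of $y$ gives $\varphi(y^n)\ge2^{-n}\ge2^{-d}$, which also holds
for $n=0$.
\end{proof}

\section{Schur bounds for shapes with a large tail}\label{sec:legs}

To use Proposition~\ref{prop:multiplier} we must find the factor $\gamma^k$
inside $Z_r$. This section shows that it is present in almost all of $Z_r$ at
every shape of large tail, and then proves Theorem~\ref{thm:tail}.

Fix $k\ge1$, and put $\beta=e_2^3-\gamma=e_2s_{22}\gs0$. For $m\ge0$ and
$q=\lfloor m/3\rfloor$, the binomial theorem gives
\[
e_2^m=\sum_{g=0}^qb_{m,g},\qquad\text{where}\quad
b_{m,g}=\binom qg\gamma^g\beta^{q-g}e_2^{m-3q}.
\]
Let $\Delta_m$ be the sum of the terms with $g<k$. Then
$0\ls\Delta_m\ls e_2^m$, and $e_2^m-\Delta_m$ is $\gamma^k$ times a
Schur-positive function. We shall show that the terms involving $\Delta_m$ are
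negligible.

\begin{lemma}\label{lem:moves}
There is a constant $C$, depending only on $k$, such that for all $m\ge0$,
\[
\gamma\Delta_m\ls\frac{C}{m+1}\,e_2^{m+3}
\qquad\text{and}\qquad
e_3^6\Delta_m\ls\frac{C}{(m+1)^6}\,e_2^{m+9}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\gamma b_{m,g}=\frac{g+1}{q+1}b_{m+3,\,g+1}$. If
$q<k+2$, then $m$ is bounded and the second follows from $e_3^6\ls e_2^9$.
Otherwise $q-g\ge3$ for all $g<k$. Since
$e_3^2\beta\ls e_3^2e_2^3\ls\gamma^2$, we have
\[
e_3^6b_{m,g}\ls\binom qg\binom{q+3}{g+6}^{-1}b_{m+9,\,g+6},
\]
and the quotient of binomial coefficients is $O(q^{-6})$.
\end{proof}

Delete the parts $2$ from each composition occurring in $W_n$. This gives
\begin{equation}\label{eq:WJ}
W_n=\sum_J\binom{j+l}{l}w_Je_Je_2^j .
\end{equation}
Here $J$ runs over the compositions with all parts at least $3$ for which
$j=(n-|J|)/2$ is a nonnegative integer, and $l$ is the number of parts of $J$.
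We treat large and small $|J|$ separately. The first case uses local
replacements, in the spirit of Kesten's pattern theorem for self-avoiding
walks.

\begin{lemma}\label{lem:largeJ}
For every $\eps>0$ there is an $M$ such that, for all $n,m\ge0$, the terms of
\eqref{eq:WJ} with $|J|>M$ satisfy
\[
\sum_{|J|>M}\binom{j+l}{l}w_Je_J\Delta_{m+j}\ls\eps\,e_2^mW_n .
\]
\end{lemma}

\begin{proof}
We choose integers $M_1\ge31$, then $M_2$, then $M\ge8M_1$. Let $\tau_J$ be the
displayed summand, and let $\bar\tau_J$ be the same expression with $e_2^{m+j}$
in place of $\Delta_{m+j}$. The sum of all $\bar\tau_J$ is $e_2^mW_n$. Implied
constants depend only on $k$. Since $|J|>8M_1$, each $J$ lies in at least one
of the following classes.

\emph{Class 1: $l\ge M_1$, and the first $31$ parts of $J$ are at most $8$.}
Six of these parts have a common value $i$. Delete them, by some fixed rule, to
get $J'$. Its parameters are $j'=j+3i$ and $l'=l-6$, and each $J'$ arises from
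at most $6\binom{31}6$ compositions $J$. We have $w_J\le7^6w_{J'}$ and
\[
\binom{j+l}{l}\le\frac{(j+6)^6}{(l-5)^6}\binom{j+l}{l-6}
\le\frac{(j+6)^6}{(l-5)^6}\binom{j'+l'}{l'}.
\]
By \eqref{eq:dom}, $e_i^6\ls e_3^6e_2^{3i-9}$. Lemma~\ref{lem:moves} therefore
gives $e_i^6\Delta_{m+j}\ls C(j+1)^{-6}e_2^{m+j'}$. Hence
$\tau_J\ls O(M_1^{-6})\bar\tau_{J'}$, and the class contributes at most
$O(M_1^{-6})e_2^mW_n$.

\emph{Class 2: $j+l\ge M_2$, and $J$ has a part at least $9$ in one of its
first $M_1$ positions.}
Replace the first such part $i$ by $i-6$ to get $J'$. Its parameters are
$j'=j+3$ and $l'=l$, and each $J'$ arises at most $M_1$ times. We have
$w_J\le4w_{J'}$, $e_i\ls\gamma e_{i-6}$, and
\[
\binom{j+l}l\le\frac{j+1}{j+l+1}\binom{j'+l}l .
\]
By Lemma~\ref{lem:moves}, $\tau_J\ls(4C/M_2)\bar\tau_{J'}$. The class
contributes at most $O(M_1/M_2)e_2^mW_n$.

\emph{Class 3: $j+l<M_2$.}
These terms come from compositions $I$ of $n$ with fewer than $M_2$ parts.
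There are at most $M_2n^{M_2}$ of them, and each has $w_I\le n^{M_2}$. Each has
a part at least $n/M_2$, so $e_I\ls2^{2-n/M_2}W_n$ by \eqref{eq:W}. The class
contributes at most $M_2n^{2M_2}2^{2-n/M_2}e_2^mW_n$, and it is empty unless
$n>M$.

Taking $M_1$, $M_2$ and $M$ large in this order makes each contribution at most
$(\eps/3)e_2^mW_n$.
\end{proof}

When $|J|$ is bounded, a large tail must come from the factors $e_2$.
Lemma~\ref{lem:central} detects this.

\begin{lemma}\label{lem:smallJ}
For every $n_0$ and $\eps>0$ there is a $K$ such that
\[
[s_\nu]Y\Delta_m\le\eps\,[s_\nu]Ye_2^m
\]
for all $m\ge0$, all homogeneous $Y\gs0$ of degree at most $n_0$, and all $\nu$
with $\tail(\nu)>K$.
\end{lemma}

\begin{proof}
Implied constants depend only on $k$ and $n_0$. We may assume that
$[s_\nu]Ye_2^m>0$. Put $n=|\nu|>K$. Pieri's rule gives $\nu_1\le m+n_0$. So for
large $K$ we have $\nu_1\le2n/3$ and $q\ge n/7\ge k+3$.

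Fix $g<k$, and put $Y_0=Y\gamma^ge_2^{m-3q}$ and $p=q-g$. Take disjoint sets
$\Gamma_0,\dots,\Gamma_p$ carrying positive elements $\alpha_0,\dots,\alpha_p$
with $\ch(\alpha_0)=Y_0$ and $\ch(\alpha_i)=\beta$ for $i\ge1$. Their product
$\alpha$ is positive, and $|\Gamma_0|=O(1)$. By Lemma~\ref{lem:central},
\[
\frac{n^2\tail(\nu)}{324}\,[s_\nu]Y_0\beta^p\le\sum_{|R|=3}\tr_\nu(\alpha P_R).
\]
There are $O(n^2)$ sets $R$ meeting $\Gamma_0$, and each contributes at most
$[s_\nu]Y_0\beta^p$.

Any other $R$ lies in the union of three of the sets $\Gamma_1,\dots,\Gamma_p$.
Then $\ch(\alpha P_R)=Y_0\beta^{p-3}\psi$, where $\psi$ is the image under
$\ch$ of the product of those three $\alpha_i$ with $P_R$. We have
$0\ls\psi\ls\beta^3\ls e_2^9$, and $\psi$ contains no shape of tail zero. So
every shape in $\psi$ is dominated by $(9,8,1)=(3,2^7,1)'$. By \eqref{eq:dom},
$\psi\ls O(1)\gamma e_2^6=O(1)\gamma(\beta+\gamma)^2$. For large $K$ we
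conclude that
\[
\tail(\nu)\,[s_\nu]Y_0\beta^p\le O(n)\sum_{i=1}^3[s_\nu]Y_0\gamma^i\beta^{p-i}.
\]
Multiply by $\binom qg$, which is $O(1/n)\binom q{g+i}$ for $1\le i\le3$. This
yields
\[
\tail(\nu)\,[s_\nu]Yb_{m,g}\le O(1)\sum_{i=1}^3[s_\nu]Yb_{m,\,g+i}
\le O(1)\,[s_\nu]Ye_2^m .
\]
Summing over $g<k$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:extract}
Fix $d$, $k$, $n_0$ and $\eps>0$. There is a $K$ such that every product
$Z=W_{n_1}\dotsm W_{n_d}$ has a decomposition $Z=\gamma^kZ'+Z''$ with
$Z',Z''\gs0$ and
\[
[s_\nu]UZ''\le\eps\,[s_\nu]UZ
\]
for all homogeneous $U\gs0$ of degree at most $n_0$ and all $\nu$ with
$\tail(\nu)>K$.
\end{proposition}

\begin{proof}
Expand each factor by \eqref{eq:WJ}. Every term of $Z$ is a positive multiple
of some $e_{J_1}\dotsm e_{J_d}e_2^m$. Obtain $Z''$ by replacing $e_2^m$ with
$\Delta_m$ in each term. Then $Z-Z''$ has the required form.

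Take $M$ from Lemma~\ref{lem:largeJ}, applied with $\eps/(2d)$. For each $i$,
the terms of $Z''$ with $|J_i|>M$ add up to at most $\eps Z/(2d)$. To each
remaining term apply Lemma~\ref{lem:smallJ} with $\eps/2$ and
$Y=Ue_{J_1}\dotsm e_{J_d}$, whose degree is at most $n_0+dM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
In the notation of Proposition~\ref{prop:expand}, put
$\Omega=\sum_{\max r\le3}V_rZ_r\gs0$. For $j\ge4$ and any $n$, \eqref{eq:W}
gives
\[
\hat e_jW_{n-j}\ls e_2W_{n-2}
\quad\text{and}\quad
e_jW_{n-j}\ls e_2e_{j-2}W_{n-j}\ls2^{4-j}e_2W_{n-2}.
\]
Compare $r$ with the tuple obtained by changing each entry $r_i\ge4$ to $2$. We
get
\begin{equation}\label{eq:Omega}
\widehat V_rZ_r\ls\Omega
\qquad\text{and}\qquad
V_rZ_r\ls2^{4d-|r|}\Omega .
\end{equation}

The series $\sum_rc_r2^{4d-|r|}$ converges. Choose $r_0\ge3$, and then
$\eps>0$, so that
\[
\sum_{\max r>r_0}c_r2^{4d-|r|}\le2^{-d-1}
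\qquad\text{and}\qquad
\eps\sum_{\max r\le r_0}(c_r+2)\le2^{-d-1}.
\]
Choose $k$ so that Proposition~\ref{prop:multiplier} holds for all $r$ with
$\max r\le r_0$. Finally, take $K$ from Proposition~\ref{prop:extract} with
$n_0=dr_0+1$. All these choices depend only on $d$.

Let $\tail(\nu)>K$. By Lemma~\ref{lem:crude} and \eqref{eq:Omega}, the terms
$C_rZ_r$ with $\max r>r_0$ contribute at least $-2^{-d-1}[s_\nu]\Omega$ to
$[s_\nu]X_G$. If $\max r\le r_0$, write $Z_r=\gamma^kZ'+Z''$.
Proposition~\ref{prop:multiplier} and Lemma~\ref{lem:crude} give
\[
C_rZ_r\gs(\theta_r-\eps)\widehat V_r(Z_r-Z'')-c_r\widehat V_rZ'',
\]
and hence
$[s_\nu]C_rZ_r\ge\bigl(\theta_r-(c_r+2)\eps\bigr)[s_\nu]\widehat V_rZ_r$.
Since $\sum_r\theta_r\widehat V_rZ_r=2^{-d}\Omega$, another use of
\eqref{eq:Omega} shows that
\[
[s_\nu]X_G\ge(2^{-d}-2^{-d-1}-2^{-d-1})[s_\nu]\Omega=0. \qedhere
\]
\end{proof}

\section{Coefficients with a bounded tail}\label{sec:low}

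We now find the leading term of each remaining coefficient, and the exact value
of the one responsible for \eqref{eq:L}. From here on,
\[
\nu=(\nu_1,\nu_2,\mu)\vdash N,\qquad k=|\mu|=\tail(\nu),\qquad m=\nu_1-\nu_2 .
\]
Call a pair $(k,m)$ \emph{admissible} if $0\le m\le k+|\omega-1|$ and
$m\equiv k+\omega+1\pmod2$. A spider $G$ has a matching that misses only
$|\omega-1|$ vertices, so its stable sets have size at most
$(N+|\omega-1|)/2$. This bounds $\nu_1$ whenever $[s_\nu]X_G\ne0$. As
$m=2\nu_1-N+k$, only admissible pairs occur in $X_G$.

Once each leg is declared even or odd, \eqref{eq:F} makes sense for all
$a\in\mathbb R_{\ge0}^d$. For such a \emph{parity pattern}, $F_{k,m}$ is a
homogeneous polynomial of degree $k$. It vanishes unless $(k,m)$ is admissible,
because $[z^f]\pi_j=0$ unless $|j-\omega|\le f$ and $j\equiv\omega+f\pmod2$.

Set $x_1=t$, $x_2=t^{-1}$ and $y=(x_3,x_4,\dots)$. In sufficiently many
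variables, $[s_\nu]X_G=[x^\nu]X_G\prod_{i<j}(1-x_j/x_i)$. By homogeneity, this
becomes
\begin{equation}\label{eq:extract}
[s_\nu]X_G=[\chi_m\,s_\mu(y)]\ X_G(t,t^{-1},y)\prod_i(1-\chi y_i+y_i^2).
\end{equation}

\begin{proposition}\label{prop:asymptotic}
Fix $d$, a parity pattern, $\mu$ and $m$. Uniformly in the leg lengths,
\[
[s_\nu]X_{S(a)}=f^\mu F_{k,m}(a)+O(N^{k-1}).
\]
Moreover, once the legs shorter than a suitable constant are fixed, this
coefficient is a polynomial of degree at most $k$ in the other leg lengths.
\end{proposition}

\begin{proof}
We have $D(z)/E(z)=1-\sum_cx_cz/(1+x_cz)$. So \eqref{eq:leg} reads
\[
\sum_nL_n^{(c)}z^n
=\frac{1+\chi z+z^2}
{(1+x_cz)\bigl(1-z^2-(1+\chi z+z^2)\sum_jy_jz/(1+y_jz)\bigr)}.
\]
The part of degree $i$ in $y$ is a polynomial in $z$ divided by
$(1-z^2)^{i+1}$. Its coefficient of $z^n$ is therefore a polynomial of degree
at most $i$ in $n$, for large $n$ of each parity. With \eqref{eq:leg} and
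\eqref{eq:extract}, this proves the second claim. It also shows that the center
colors $c\ge3$, and the nonconstant terms of the product in \eqref{eq:extract},
contribute $O(N^{k-1})$.

For $c=1$, the part of degree $i$ in $y$ is
\[
p_1(y)^i\,\frac{z^i(1+z/t)(1+\chi z+z^2)^i}{(1-z^2)^{i+1}}
\]
plus terms whose poles at $z=\pm1$ have order at most $i$. For $n\ge1$, its
coefficient of $z^n$ is
\[
\frac{(np_1(y))^i}{i!}
\left(\frac{1+t^{-1}}2\Bigl(\frac\chi2+1\Bigr)^i
+(-1)^n\frac{1-t^{-1}}2\Bigl(\frac\chi2-1\Bigr)^i\right)+O(n^{i-1}),
\]
with no error when $i=0$. For $n=a_j$, the main term is
$p_1(y)^i\,[z^i]\exp(a_jz\chi/2)(u_j+v_j/t)$. The case $c=2$ follows by
inverting $t$. Multiplying over the legs, we find that the part of degree $k$
in $y$ of $X_{S(a)}$ is $p_1(y)^k[z^k]F(a)+O(N^{k-1})$. Finally,
$[s_\mu]p_1^k=f^\mu$.
\end{proof}

The next computation extends that of \cite[Prop.~4.1]{WW26b} to $d$ legs.

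\begin{proposition}\label{prop:critical}
If a spider $G$ has $\omega=2$ and $N=2h+1$, then
\[
[s_{(h,h,1)}]X_G=\tfrac12(5B-A+2^{d-1}+2d-8).
\]
\end{proposition}

\begin{proof}
In the variables $t,t^{-1}$, a spider with $j$ odd legs has chromatic symmetric
function $T_j$. A path gives $1$, $\chi$ or $2$ according as its order is zero,
odd, or positive and even. By \eqref{eq:extract}, we need the coefficient of
$\chi_0$ in $\sum_vX_{G-v}(t,t^{-1})-\chi^2$. Deleting a vertex of a leg leaves
a shorter leg and a path, which gives Table~\ref{tab:critical}. The total is
$2^{d-2}+(d-2-A/2)+(5B/2-1)-1$.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Contributions of the deleted vertex $v$.}\label{tab:critical}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
\toprule
Range of $v$ & $\sum_vX_{G-v}(t,t^{-1})$ & Coefficient of $\chi_0$\\
\midrule
The center & $2^{d-2}\chi^2$ & $2^{d-2}$\\
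An even leg of length $n$ & $\frac n2\chi^2+(n-1)T_3$ & $1-n/2$\\
An odd leg of length $n$ & $\frac{n-1}2\chi^2+2n$ & $(5n-1)/2$\\
\bottomrule
\end{tabular}
\end{table}

\section{Five-leg bounds and proof of the classification}\label{sec:five}

It remains to find the signs of the polynomials $F_{k,m}$. Adding or removing
an even leg of length $0$ does not change $F$, so the following result also
covers fewer than five legs.

\begin{proposition}\label{prop:five}
Let $0\ne a\in\mathbb R_{\ge0}^5$ have a parity pattern with $\omega\le1$, or
with $\omega=2$ and $A\le5B$. Then $F_{k,m}(a)>0$ for every admissible pair
$(k,m)$, except that $F_{1,0}(a)=(5B-A)/2\ge0$ when $\omega=2$.
\end{proposition}

We prepare for the proof with a probabilistic reading of \eqref{eq:F}. Suppose
that $|a|=1$. Give each leg a lamp, and initially light the lamps of the odd
legs. At each step switch one lamp, choosing lamp $i$ with probability $a_i$.
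After $f$ steps, a given configuration has probability
$f!\,[z^f]\prod_{i\text{ lit}}v_i\prod_{i\text{ unlit}}u_i$. For two even legs,
$u_iu_j-v_iv_j=\cosh((a_i-a_j)z)$ has nonnegative coefficients. Hence:
\begin{itemize}
\item[$(*)$] Turning off two lit lamps of even legs does not decrease the
probability of a configuration.
\end{itemize}

Let $\PP_f(j)$ be the probability that exactly $j$ lamps are lit after $f$
steps, and put $G_f=\sum_j\PP_f(j)T_j$. Then
\begin{equation}\label{eq:lamps}
k!\,[z^k]F(a)=\sum_{n=0}^k\binom kn2^{-n}\chi^nG_{k-n}.
\end{equation}
By parity, at most one of $\chi_0$ and $\chi_1$ occurs in $\chi^nT_j$, in
$\chi^nG_f$, or in \eqref{eq:lamps}. Call its coefficient the \emph{low
coefficient}. Let $g(f,n)$ be the low coefficient of $\chi^nG_f$, so that the
low coefficient of \eqref{eq:lamps} is
\[
\Sigma_k=\sum_{n=0}^k\binom kn2^{-n}g(k-n,\,n).
\]
We have $T_0=T_2=\chi$, $T_1=2$, and $T_j=\chi_{j-1}-\chi_{j-3}$ for $j\ge3$.
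The rule $\chi\chi_m=\chi_{m+1}+\chi_{m-1}$, with $\chi_{-1}=0$, gives
Table~\ref{tab:low}.

\begin{table}[htbp]
\centering
\caption{Low coefficients of $\chi^nT_j$.}\label{tab:low}
\begin{tabular}{lrrrrr}
\toprule
& $n=0$ & $n=1$ & $n=2$ & $n=3$ & $n=4$\\
\midrule
$j=0,2$ & $1$ & $1$ & $2$ & $2$ & $5$\\
$j=4$ & $-1$ & $-1$ & $-1$ & $-1$ & $-1$\\
$j=1$ & $2$ & $2$ & $2$ & $4$ & $4$\\
$j=3$ & $-1$ & $0$ & $0$ & $1$ & $1$\\
$j=5$ & $0$ & $-1$ & $-1$ & $-2$ & $-2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:high}
Let $d=5$, $\omega\le2$ and $|a|=1$. Then $F_{k,m}(a)>0$ for all admissible
pairs with $m\ge2$. Moreover, $g(f,n)\ge0$ implies $g(f,n')\ge0$ for all
$n'\ge n$.
\end{lemma}

\begin{proof}
We have
\[
\chi T_3=\chi_3,\qquad \chi T_4=T_3+T_5=\chi_4-\chi_0,\qquad
\chi^2T_4=T_4+\chi_5 .
\]
So for $j\le4$, only the low coefficient of $\chi^nT_j$ can be negative. By
$(*)$ we have $\PP_f(5)\le\PP_f(3)$, so $G_f$ is a nonnegative combination of
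$T_0,\dots,T_4$ and $\chi T_4$. Thus only the low coefficient of $\chi^nG_f$
can be negative. This gives the second claim. It also gives the first, since
the term $2^{-k}\chi^kT_\omega$ of \eqref{eq:lamps} contains $\chi_m$ for every
admissible $(k,m)$.
\end{proof}

The next coefficient is the one that separates five legs from six.

\begin{lemma}\label{lem:cubic}
Let $d$ be arbitrary, $\omega=2$, $A=5/6$ and $B=1/6$. Let $\sigma_2,\sigma_3$
be the elementary symmetric polynomials of degrees $2,3$ in the even leg
lengths. Then
\[
6F_{3,0}(a)=\Sigma_3\ge\tfrac{37}{18}-9\sigma_2+6\sigma_3,
\]
with equality if one of the odd legs has length $0$.
\end{lemma}

\begin{proof}
We have $\PP_1(1)=1/6$, $\PP_2(4)=2\sigma_2$ and $\PP_3(5)=6\sigma_3$. Three
switches of odd lamps leave one lamp lit. So do one switch of an odd lamp and
two of the same even lamp. Hence
\[
\PP_3(1)\ge B^3+3B(A^2-2\sigma_2)=\tfrac{19}{54}-\sigma_2 .
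\]
The only other possibility switches both odd lamps, so equality holds if one of
the odd legs has length $0$. By Table~\ref{tab:low},
\[
\Sigma_3=\bigl(3\PP_3(1)+\PP_3(5)-1\bigr)+\tfrac32\bigl(1-2\PP_2(4)\bigr)
+\tfrac34\cdot2\PP_1(1)+\tfrac18\cdot2 .
\]
Substitution gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
For $\omega=2$ we have $[z]F=|a|\chi^2/2+AT_3+BT_1$, which gives the stated
value of $F_{1,0}$. If $A=0$, then only $T_0,T_1,T_2$ occur in \eqref{eq:F}, so
$F(a)$ is coefficientwise at least $\exp(|a|z\chi/2)T_\omega$ and we are done.
Assume from now on that leg $1$ is even and $a_1>0$.

Lengthening one leg by $b\ge0$ changes $F$ into
\[
\exp(bz\chi/2)\bigl(F\cosh bz+\widetilde F\sinh bz\bigr),
\]
where $\widetilde F$ is $F$ with the parity of that leg reversed. If $F$ and
$\widetilde F$ have nonnegative coefficients, then no coefficient decreases.
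For $\omega\le1$ we may take legs $1,\dots,4$ even, and it suffices to treat
$a_5=0$ with either parity. Once $\omega=1$ is settled, for $\omega=2$ we may
shorten the odd legs until $A=5B$. By homogeneity, let $|a|=1$. By
Lemma~\ref{lem:high}, only the numbers $\Sigma_k$ remain. We use the second
claim of that lemma to discard nonnegative terms.

\emph{Case 1: $\omega=0$ and $a_5=0$.}
By $(*)$, $\PP_f(4)\le\PP_f(2)$ and $\PP_f(3)\le\PP_f(1)$. So $g(f,0)\ge0$ for
all $f$, and $\Sigma_k\ge2^{-k}g(0,k)>0$.

\emph{Case 2: $\omega=1$ and $a_5=0$.}
The odd lamp stays lit. For even $f$ there are eight possible configurations,
and $(*)$ gives $\PP_f(1)\ge1/8$ and $\PP_f(5)\le\PP_f(1)$. For odd $f$ it
gives $\PP_f(4)\le\PP_f(2)$. Therefore
\begin{align*}
g(f,0)&\ge-\tfrac58, & g(f,1)&\ge\tfrac18 &&\text{for even $f$},\\
g(f,0)&\ge0, & g(f,3)&\ge\tfrac12 &&\text{for odd $f$}.
\end{align*}
If $k$ is odd, then no term of $\Sigma_k$ is negative and the term $n=1$ is
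positive. We have $\Sigma_0=2$. For even $k\ge2$, only the term $n=0$ can be
negative. Since $g(1,1)=1$ and $g(1,3)=2$, both $\Sigma_2$ and $\Sigma_4$ are
at least $1-\frac58$. For even $k\ge6$ we get
$\Sigma_k\ge\frac1{16}\binom k3-\frac58>0$.

\emph{Case 3: $\omega=2$, $A=5/6$ and $B=1/6$.}
After $f$ steps, exactly one odd lamp is lit with probability
$\rho_f=(1-(2/3)^f)/2$. The state of the odd lamps determines the parity of the
number of lit even lamps. Condition on that state and apply $(*)$. If this
number is even, it is $0$ with probability at least $1/4$. If it is odd, it is
$3$ with probability at most $1/4$.

For even $f\ge4$ we have $\rho_f\ge2/5$, and so
\[
\PP_f(4)\le\tfrac14\rho_f+\tfrac34(1-\rho_f)\le\tfrac{11}{20}.
\]
Also $\PP_0(4)=0$, and $\PP_2(4)=2\sigma_2\le25/54$ because
$\sigma_2\le A^2/3=25/108$. For odd $f\ge3$ we have $\rho_f\ge1/3$, and so
\[
\PP_f(1)\ge\tfrac14\rho_f\ge\tfrac1{12},\qquad
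\PP_f(5)\le\tfrac14(1-\rho_f)\le\tfrac16 .
\]
Also $\PP_1(1)=1/6$ and $\PP_1(5)=0$. Table~\ref{tab:low} now gives
\begin{align*}
g(f,0)=g(f,1)&\ge-\tfrac1{10}, & g(f,2)=g(f,3)&\ge\tfrac7{20}
&&\text{for even $f$},\\
g(f,0)&\ge-\tfrac34, & g(f,1)&\ge0 &&\text{for odd $f$},
\end{align*}
together with $g(2,0)\ge\frac2{27}$, $g(2,3)\ge\frac{11}{18}$ and
$g(1,4)=\frac32$.

It follows that $\Sigma_0=1$ and $\Sigma_2\ge\frac2{27}$, and that
\begin{align*}
\Sigma_k&\ge-\tfrac1{10}+\tfrac7{80}\tbinom k2>0
&&\text{for even $k\ge4$},\\
\Sigma_5&\ge-\tfrac34-\tfrac14+\tfrac54\cdot\tfrac{11}{18}
+\tfrac5{16}\cdot\tfrac32>0,\\
\Sigma_k&\ge-\tfrac34-\tfrac k{20}+\tfrac7{160}\tbinom k3>0
&&\text{for odd $k\ge7$},
\end{align*}
where the last line uses $\binom k3\ge5k$. The case $k=1$ is the stated
exception. For $k=3$, combine Lemma~\ref{lem:cubic} with Schur's inequality
$A^3+9\sigma_3\ge4A\sigma_2$ for three nonnegative numbers:
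\[
\Sigma_3\ge\tfrac{541}{324}-\tfrac{61}9\sigma_2
\ge\tfrac{541}{324}-\tfrac{61}9\cdot\tfrac{25}{108}=\tfrac{49}{486}>0. \qedhere
\]
\end{proof}

We can now prove the two remaining theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $\omega\ge3$, then $X_G(t,t^{-1})=\chi_{\omega-1}-\chi_{\omega-3}$, so a
two-row coefficient is negative, as found in~\cite{WW20}. If $\omega=2$, apply
Proposition~\ref{prop:critical}.

(ii) Suppose that no $N_0$ and $\eta$ work. By (i), for each $n$ there is a
spider that meets the hypothesis with $N_0=n$ and $\eta=1/n$, satisfies
\eqref{eq:L}, and has a negative coefficient at some $\nu$. By
Theorem~\ref{thm:tail} and admissibility, $\mu$ and $m$ take finitely many
values. Pass to a subsequence on which $\mu$, $m$ and the parity pattern are
constant, and $a/N$ tends to a limit $\bar a$. Then $|\bar a|=1$, and all but
at most five legs of $\bar a$ are even and of length $0$.

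If $\omega=2$, then \eqref{eq:L} shows that $\bar a$ satisfies $A\le5B$, and
Proposition~\ref{prop:critical} shows that $(k,m)\ne(1,0)$. So in every case
Proposition~\ref{prop:five} gives $F_{k,m}(\bar a)>0$. By
Proposition~\ref{prop:asymptotic}, the negative numbers $N^{-k}[s_\nu]X_G$ tend
to $f^\mu F_{k,m}(\bar a)>0$, which is a contradiction.

(iii) Here $\omega=2$, $A=40n+2d-12$ and $5B=40n+10$, so \eqref{eq:L} holds.
The limit $\bar a$ of $a/N$ has four even legs of length $5/24$, odd legs of
lengths $1/6$ and $0$, and further even legs of length $0$. Thus
$\sigma_2=25/96$ and $\sigma_3=125/3456$. By Lemma~\ref{lem:cubic},
\[
6F_{3,0}(\bar a)=\tfrac{37}{18}-\tfrac{75}{32}+\tfrac{125}{576}
=-\tfrac{41}{576}.
\]
Write $N=2h+1$. By Proposition~\ref{prop:asymptotic}, the coefficient of
$s_{(h-1,\,h-1,\,3)}$ is negative for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
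Fix a parity pattern. If $\omega\ge3$, then $F_{0,\omega-3}=-1$ and both
conditions fail. Let $\omega\le2$. Only admissible pairs $(k,m)$ matter in
either condition.

Every direction in $\mathbb R_{\ge0}^d$ is a limit of directions of large
spiders with the given pattern. So Theorem~\ref{thm:tail} and
Proposition~\ref{prop:asymptotic} imply that $F_{k,m}\ge0$ on
$\mathbb R_{\ge0}^d$ whenever $k>K(d)$. Both conditions thus reduce to the
finitely many admissible pairs with $k\le K(d)$.

By Proposition~\ref{prop:five}, none of these $F_{k,m}$ is the zero polynomial,
so their zero sets in $[0,1]^d$ are compact and have measure zero. Hence, for
any constant $C$, all but $o(n^d)$ of the tuples have $N>C$ and
$|F_{k,m}(a)|>Cn^{k-1}$ for each such pair. Take $C$ large. Then every such
pair and every $\mu\vdash k$ define a partition $\nu$ of $N$, and
Proposition~\ref{prop:asymptotic} shows that $[s_\nu]X_{S(a)}$ has the sign of
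$F_{k,m}(a)$.
\end{proof}

\section{Disclosure of artificial intelligence use}

The results, proofs and text of this paper were produced by an AI system,
Claude. No computer algebra was used, and the arguments have not been checked
independently.

\end{document}
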